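\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{satz}{Theorem}[section]
\newtheorem{prop}[satz]{Proposition}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{kor}[satz]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[satz]{Definition}
\newtheorem{bem}[satz]{Remark}
\newtheorem{beisp}[satz]{Example}
\newenvironment{bew}{\par\noindent\textbf{Proof: }}{\hfill$\square$\par\medskip}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\nach}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
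\newcommand{\sK}{\mathcal{K}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Kern}{Kern}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator{\ch}{ch}
\newcommand{\rHC}{\widetilde{\HC}}
\newcommand{\rK}{\widetilde{K}}

\title{A Converse to the Semiregularity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sF$ be a perfect complex on a separated scheme $X$ of finite type over a
field $k$ of characteristic zero. By the semiregularity theorem, the
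obstructions to deforming $\sF$ lie in the kernel of a map
$\Ext^2(\sF,\sF)\to\HC_{-2}(X/k)$. We prove the converse: every element of this
kernel is an obstruction to deforming $\sF\oplus\sG$, for a suitable $\sG$.
Curvilinear obstructions are characterized in the same way by Hochschild homology
over $\QQ$. As a first consequence, the semiregularity map of Buchweitz and
Flenner, with values in $\bigoplus_pH^{p+2}(X,\wedge^p\LL)$, does not annihilate
all obstructions on a normal quintic threefold. The method also shows that, in a
smooth proper family, a class in $K_0$ stays of Hodge type if and only if it
lifts to each infinitesimal neighbourhood after an injective Artinian base
change. No Chow--K\"unneth hypothesis is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}

In characteristic zero, the Hochschild complex of a singular space is the sum of
the shifted exterior powers of its cotangent complex $\LL$. This theorem is due to
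Buchweitz and Flenner \cite{BF2} and to Schuhmacher \cite{Sch}. It enters
deformation theory as follows. For a perfect complex $\sF$ on $X$, the trace in
Hochschild homology becomes a map
\begin{equation}\label{sigma}
\sigma:\Ext^2_X(\sF,\sF)\nach\HH_{-2}(X/k)=\bigoplus_pH^{p+2}(X,\wedge^p\LL(X/k)).
\end{equation}
This is the semiregularity map of \cite{BF1}, which extends the maps of Severi,
Kodaira--Spencer and Bloch \cite{Bl}. Let $\bar\sigma$ be its composite with the
map to cyclic homology $\HC_{-2}(X/k)$. For smooth proper $X$, the maps $\sigma$
and $\bar\sigma$ have the same kernel.

Write $\Ob(\sF)\subseteq\Ext^2_X(\sF,\sF)$ for the space of classes that occur as
obstructions to extending a deformation of $\sF$. Bloch and Buchweitz--Flenner
showed that, on a projective manifold, the semiregularity map annihilates
curvilinear obstructions, and they expected the same for all obstructions.
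After the work of Iacono and Manetti \cite{IM}, Pridham \cite{Pr} proved that
$\bar\sigma(\Ob(\sF))=0$, also for singular $X$. See \cite{BLM} for another proof
on manifolds and \cite{Pe} for a noncommutative version. These results bound the
obstructions from above. They leave open whether obstructions satisfy further
universal constraints.

Our main result (theorem~\ref{main}) says that there are none.
For every separated scheme $X$ of finite type over $k$,
\begin{equation}\label{eins}
\Kern\bar\sigma=\{\xi\in\Ext^2_X(\sF,\sF):\ \xi\oplus0\in\Ob(\sF\oplus\sG)
\text{ for some perfect complex }\sG\}.
\end{equation}
In particular, a complex on a projective manifold is semiregular exactly when
no nonzero class in $\Ext^2_X(\sF,\sF)$ becomes an obstruction after a summand is
added. The summand is necessary. For example, a point on a smooth quintic
threefold is unobstructed, although $\sigma=0$ and $\Ext^2\neq0$.

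Curvilinear obstructions have a similar description (theorem~\ref{curv}). After
adding summands, they span the kernel of the trace map $\sigma^{\QQ}$ with values
in $\HH_{-2}(X/\QQ)$, and Yoneda squares already suffice to span it. So the
difference between the two kinds of obstructions is measured by the kernel of
\begin{equation}\label{zwei}
\HH_{-2}(X/\QQ)\nach\HC_{-2}(X/k).
\end{equation}
We show that every element of this kernel is the trace of an obstruction.
Consequently, for $X$ defined over a number field, the map (\ref{sigma})
annihilates all obstructions if and only if no differential of the Hodge--de Rham
spectral sequence hits its target. This fails for the cone over a quintic
surface. Thus cyclic homology cannot be replaced by Hochschild homology in
Pridham's theorem.

A second application concerns the variational Hodge conjecture. Consider a smooth
proper family and a class $\kappa\in K_0$ of one fibre whose Chern character
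stays of Hodge type. When $k$ is algebraic over $\QQ$, it is known that $\kappa$
lifts to all infinitesimal neighbourhoods; see Green--Griffiths \cite{GG},
Bloch--Esnault--Kerz \cite{BEK} and Morrow \cite{Mo}. For general $k$, in
particular for $k=\CC$, the theorem of \cite{BEK} assumes the existence of
Chow--K\"unneth projectors, and it lifts some rational class with the same Chern
character as $\kappa$. We show without this assumption that $\kappa$ itself
lifts, provided that the Artinian base ring is replaced by a larger one
(theorem~\ref{var}). The enlargement cannot be omitted.

The results have two limitations. The proofs use algebraic $K$-theory, so they
apply to projective complex spaces, by GAGA, but not to arbitrary ones. Also, we
have no bound on the size of the complexes that we produce. In particular, we do
not prove the variational Hodge conjecture.

The proof of (\ref{eins}) has three steps. First, we construct Artin algebras
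containing nilpotent elements that are constant to high order for derived de Rham
cohomology. Secondly, we show that a relative $K$-class dies over such an algebra
as soon as its image in cyclic homology over the base vanishes. Third, we pass from
$K$-classes to complexes, by showing that a class with $\sigma^\QQ(\xi)=0$ is a sum
of commutators. The first step grows out of two examples of Gabber
\cite{MS,Bh}. Mao and Mondal \cite{MM} recently extended one of them to a
non-reduced $\QQ$-algebra with zero cotangent complex. We need only a weaker
statement of finite order, which we prove directly. The idea of applying
Goodwillie's theorems to semiregularity is Pridham's.

The paper is arranged in this order. Section~\ref{res} contains the commutative
algebra. Section~\ref{hoch} collects the known facts that we use about Hochschild
homology, $K$-theory and obstructions. Section~\ref{two} carries out the second
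and third steps. In section~\ref{appl} we deduce the results stated above.

\medskip
\noindent\textbf{Conventions:}
The field $k$ has characteristic zero. An \emph{Artin algebra} over $k$ is a finite
local $k$-algebra with residue field $k$. DG-algebras are graded commutative, with
differentials of degree $+1$. The letter $X$ denotes a separated scheme of finite
type over $k$, and $X_A:=X\ot_kA$. We denote by $\Perf$ the stable
$\infty$-category of perfect complexes and by $K$ its non-connective $K$-theory.
Filtrations $F^p$ are decreasing, and $F^0$ is the whole object. A sign $\pm$ depends
only on conventions.

\section{Resolvents and de Rham algebras}\label{res}

Let $\Omega_k$ be the de Rham algebra of $k$ over $\QQ$. By a \textbf{filtered
algebra} we mean a DG-algebra $\sA$ over $\Omega_k$ with a multiplicative
filtration by DG-ideals, such that $\Omega^1_k$ maps to $F^1\sA$. Its differential
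is denoted by $\delta$. The quotient $\sA/F^1$ is a DG-algebra over $k$.

\subsection{The de Rham algebra of a resolvent}

Let $C$ be an Artin algebra over $k$. A \textbf{resolvent} of $C$ is a surjective
quasi-isomorphism $Q\to C$, where $(Q,\partial)$ is a DG-algebra that is free as a
graded $k$-algebra on generators $x_i$ of degree $\leq0$. We always assume that
the $x_i$ map into the maximal ideal $\m_C$. Set
\[
\sD(Q):=\Omega^\bullet_{Q/\QQ}=\Omega_k[x_i,dx_i],\qquad \delta:=\partial+d,
\qquad F^p:=\Omega^{\geq p}_{Q/\QQ}.
\]
With the total grading, this is a filtered algebra with $\sD(Q)/F^1=Q$. Its
quotients by the $F^p$ are the truncated derived de Rham complexes of $C$ over
$\QQ$. We write $\sD(Q)^+$ for the ideal generated by the $x_i$ and $dx_i$. It is
the kernel of the augmentation $\sD(Q)\to\Omega_k$.

\begin{lemma}\label{free}
Let $\sA$ be a filtered algebra and $g:Q\to\sA/F^1$ a homomorphism of DG-algebras
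over $k$.
\begin{enumerate}
\item For any homogeneous lifts $a_i\in\sA$ of the $g(x_i)$, there is a unique
homomorphism of filtered algebras $\phi:\sD(Q)\to\sA$ with $\phi(x_i)=a_i$.
\item Two such homomorphisms $\phi_0,\phi_1$ are the values at $\lambda=0,1$ of a
homomorphism of filtered algebras $\sD(Q)\to\sA\ot_\QQ\QQ[\lambda,d\lambda]$, where
the target is filtered by the $F^p\sA\ot\QQ[\lambda,d\lambda]$.
\end{enumerate}
\end{lemma}
\begin{bew}
The elements $x_i$ and $\delta x_i=dx_i+\partial x_i$ freely generate $\sD(Q)$ over
$\Omega_k$. Hence there is a unique homomorphism of DG-algebras over $\Omega_k$
with $x_i\mapsto a_i$. It sends $dx_i$ to $\delta a_i-\phi(\partial x_i)$. This lies
in $F^1$, because $g$ commutes with differentials. So $\phi$ is filtered. For (ii),
apply (i) to the lifts $(1-\lambda)\phi_0(x_i)+\lambda\phi_1(x_i)$.
\end{bew}

\subsection{Constants of higher order}

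\begin{defi}
Let $n\geq1$. An element $x\in C$ is a \textbf{constant of order $n$} if it is the
image, under $\sD(Q)\to Q\to C$, of an element $\tilde x$ of degree $0$ with
$\delta\tilde x\in F^n$.
\end{defi}

Every element is a constant of order $1$. Homomorphisms of Artin algebras lift to
resolvents. So the notion is independent of $Q$ and is preserved by homomorphisms.
For the same reason, it is preserved by ring homomorphisms from an Artin algebra
over $\QQ$ to an Artin algebra over $k$.

\begin{lemma}\label{crit}
Let $y_1,\dots,y_e\in C$ be constants of order $n$. Let $W$ be a polynomial over
$\QQ$ whose partial derivatives $W_j$ vanish at $y=(y_1,\dots,y_e)$. Then $W(y)$ is
a constant of order $n+1$.
\end{lemma}
\begin{bew}
Choose lifts $\tilde y_j$ as in the definition. The element $W_j(\tilde y)$ maps to
zero in $C=H^0(Q)$. So $W_j(\tilde y)=\delta\zeta_j+\gamma_j$ with
$\zeta_j\in Q^{-1}$ and $\gamma_j\in F^1$. Put
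\[
\tilde x:=W(\tilde y)-\sum_j\zeta_j\,\delta\tilde y_j .
\]
This element lifts $W(y)$, and
$\delta\tilde x=\sum_j\gamma_j\,\delta\tilde y_j\in F^{n+1}$.
\end{bew}

\begin{bem}\label{summand}
Let $R$ be an Artin algebra over $\QQ$ and $\tau\in\m_R$. The subring
$S=\QQ[\tau]$ is self-injective, so it is a direct summand of the $S$-module $R$.
Hence $S^{\ot e}$ is a direct summand of $R^{\ot e}$. Therefore, for every
$S^{\ot e}$-algebra $M$, the map $M\to R^{\ot e}\ot_{S^{\ot e}}M$ is injective.
\end{bem}

\begin{prop}\label{const}
For all $n,\nu\geq1$, there are an Artin algebra $R$ over $\QQ$ and a constant
$\tau\in\m_R$ of order $n$ with $\tau^\nu\neq0$.
\end{prop}
\begin{bew}
We start from Gabber's polynomial $f=a^2b^2+a^5+b^5$; see \cite{MS}, lemma 2.4. Let
$M_1=\QQ[[a,b]]/(f_a,f_b)$ be its Milnor algebra. In $M_1$ we have
$a^5=b^5=-\frac25a^2b^2$. So $f=\frac15a^2b^2$, and the Hessian determinant of $f$
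is $a^2b^2(-44+400ab)$. The Hessian generates the socle of $M_1$. Hence $f\neq0$ and
$f^2=0$ in $M_1$.

Let $W=\sum_{i=1}^\nu f(a_i,b_i)$, and call its $e=2\nu$ variables
$y_1,\dots,y_e$. In $M:=M_1^{\ot\nu}$ all partial derivatives of $W$ vanish, and
$W^\nu=\nu!\,f^{\ot\nu}\neq0$.

We now use induction on $n$, for all $\nu$ at once. The case $n=1$ is clear.
Choose $\mu$ such that $y_j^\mu=0$ in $M$ for all $j$. By induction there are $R$ and
a constant $\tau\in\m_R$ of order $n$ with $\tau^\mu\neq0$. With $S=\QQ[\tau]$, we get
a surjection $S^{\ot e}\to M$ that sends the $j$-th copy of $\tau$ to $y_j$. By
remark~\ref{summand}, $M$ is a subring of the Artin algebra
$R':=R^{\ot e}\ot_{S^{\ot e}}M$. In $R'$, the $y_j$ are constants of order $n$. By
lemma~\ref{crit}, $W(y)$ is a constant of order $n+1$, and $W(y)^\nu\neq0$.
\end{bew}

\subsection{A factorization}\label{fact}

In this subsection, $k$ is finitely generated over $\QQ$, with transcendence basis
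$c_1,\dots,c_m$. Set
\[
B_0:=\QQ[t_1,\dots,t_r]/(t_1^N,\dots,t_r^N),\qquad B:=k\ot_\QQ B_0,
\]
and let $\m_0$ be the maximal ideal of $B_0$. We use the resolvent
$Q_B=k[t_i,\eta_i]$ with $\partial\eta_i=t_i^N$, and we write $\sD_B=\sD(Q_B)$. The
ideal $\m_B$ is a filtered $\sD_B$-module with $F^1=0$, and there is a canonical map
$\sD_B^+\to\m_B$.

Call a map of filtered complexes an \textbf{$n$-equivalence} if it is a
quasi-isomorphism on $F^p/F^{p+1}$ for all $p<n$. The next proposition says that,
for a suitable extension $C$ of $B$, the map on de Rham algebras factors through
$\m_B$ up to $n$-equivalence.

\begin{prop}\label{factor}
For each $n\geq2$, there are an injective homomorphism $B\to C$ of Artin algebras
and a lift $Q_B\to Q_C$ to resolvents with the following property. Let $\Psi$ be a
functor from filtered DG-modules over $\sD_B$ to abelian groups which turns
$n$-equivalences into isomorphisms. Then
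\[
\Kern\bigl(\Psi(\sD_B^+)\to\Psi(\m_B)\bigr)\subseteq
\Kern\bigl(\Psi(\sD_B^+)\to\Psi(\sD(Q_C)^+)\bigr).
\]
\end{prop}

The idea is to write each $t_i$ as a product of constants, and each $c_l$ as a
quotient of two constants. Products are used in a similar way in \cite{Bh}.

\medskip
\begin{bew}
\textbf{First step: the algebra $C$.}
Let $\Lambda$ be the polynomial ring over $\QQ$ in the variables
\[
u_{ij}\ (1\leq i\leq r,\ 1\leq j\leq n),\qquad v,\qquad w_1,\dots,w_m,
\]
and let $e$ be their number. Let $J\subseteq k\ot\Lambda$ be the ideal generated by
the elements $u_{ij}^N$ and $c_lv-w_l$. They form a regular sequence, which we
denote by $(f_a)$. Put
\[
\pi_i:=v^nu_{i1}\cdots u_{in}.
\]
By proposition~\ref{const}, choose $R$ and a constant $\tau\in\m_R$ of order $n$
such that $S=\QQ[\tau]$ has length $\nu>nrN$. Map $\Lambda$ onto $S^{\ot e}$ by
sending the variables to the $e$ copies of $\tau$, and set
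\[
C:=(k\ot R^{\ot e})/J\,(k\ot R^{\ot e}).
\]
By remark~\ref{summand}, $C$ contains $k[u,v]/(u_{ij}^N,v^\nu)$. Hence
$t_i\mapsto\pi_i$ defines an injective homomorphism $B\to C$. All the variables are
constants of order $n$ in $C$. Choose a resolvent $Q_C$ and set
$\sA:=\sD(Q_C)/F^n$.

\smallskip\noindent\textbf{Second step: two auxiliary algebras.}
Let $\sP:=\Omega_k\ot_\QQ\Lambda$, where $\delta$ is zero on $\Lambda$, with the
filtration $F^p=\sum_iJ^{p-i}\Omega_k^i$. Here $J^q$ is the unit ideal for $q\leq0$. Let
\[
\sP':=(\Omega_k\ot_\QQ\Lambda)[\zeta_a,\gamma_a],\qquad
\delta\zeta_a=f_a-\gamma_a,\qquad\delta\gamma_a=\delta f_a,
\]
with $\zeta_a$ in degree $-1$ and $\gamma_a$ in degree $0$. We filter $\sP'$ by the
powers of the ideal generated by the $dc_l$ and the $\gamma_a$. Both algebras have
an augmentation to $\Omega_k$ that kills the adjoined variables. We mark
augmentation ideals by a plus sign.

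The map $\sP'\to\sP$ with $\zeta_a\mapsto0$ and $\gamma_a\mapsto f_a$ is a filtered
quasi-isomorphism. To see this, pass to the associated graded complexes, and filter
those by the degree in the $dc_l$. On the graded pieces of this finite filtration
we obtain sums of copies of the map
\[
\operatorname{Kos}(f;k\ot\Lambda)[\gamma_a]\nach\bigoplus_qJ^q/J^{q+1},
\]
where Kos is the Koszul complex. It is a quasi-isomorphism because $(f_a)$ is
regular. In particular $\sP'^+\to\sP^+/F^n$ is an $n$-equivalence.

There is also a homomorphism of filtered algebras $\sP'\to\sA$. Send each variable
of $\Lambda$ to a closed element of $\sA^0$ that lifts its image in $C$. Then the
image of $f_a$ in $\sA/F^1=Q_C$ is a boundary. So we can choose the image of
$\zeta_a$ in such a way that $\gamma_a=f_a-\delta\zeta_a$ goes to $F^1\sA$. This map
respects the augmentation ideals.

Finally, lemma~\ref{free} gives a homomorphism $\sD_B\to\sP'$ with
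\[
t_i\mapsto\pi_i,\qquad\eta_i\mapsto(v^nu_{i2}\cdots u_{in})^N\zeta_{a(i)},
\]
where $f_{a(i)}=u_{i1}^N$. We use it to regard $\sP'^+$ and $\sP^+/F^n$ as
$\sD_B$-modules.

\smallskip\noindent\textbf{Third step: the factorization in $\sP/F^n$.}
We have $\delta\pi_i=0$ and $\pi_i^N\in J^n$. So $\sD_B\to\sP/F^n$ factors through
the quotient $\Omega_k\ot B_0$ of $\sD_B$, and we get maps
\[
\sD_B^+\nach\Omega_k\ot\m_0\nach\sP^+/F^n .
\]
Let $\sK:=\Omega_k[s_1,\dots,s_m]$, with $s_l$ of degree $0$ and $\delta s_l=dc_l$.
Filter it by the total degree in the $s_l$ and $dc_l$. Its graded pieces of positive
index are acyclic Koszul complexes. Hence $\sK\ot\m_0\to k\ot\m_0=\m_B$ is a filtered
quasi-isomorphism.

We extend the map $\Omega_k\ot\m_0\to\sP^+/F^n$ to $\sK\ot\m_0$ by the substitution
$s_l=c_l-w_l/v$. Explicitly, let $\omega\in\Omega_k$, and let $b$ be a polynomial in
the $t_i$ without constant term. Put
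\[
\omega s^\alpha\ot b\longmapsto
\omega\;\frac{b(\pi)}{v^{|\alpha|}}\;\prod_l(c_lv-w_l)^{\alpha_l}
\quad\text{ for }|\alpha|<n,
\]
and send the terms with $|\alpha|\geq n$ to zero. The division is possible because
$v^n$ divides $b(\pi)$. If $t_i^N$ divides $b$, then $b(\pi)/v^{|\alpha|}$ is still
divisible by $u_{i1}^N\cdots u_{in}^N\in J^n$. So the map is well defined. It is
filtered and linear over $\Omega_k\ot B_0$. It commutes with $\delta$, because
$\delta(c_l-w_l/v)=dc_l$ and $F^n$ goes to zero.

Now let $y\in\Psi(\sD_B^+)$ vanish in $\Psi(\m_B)$. Then it vanishes in
$\Psi(\sK\ot\m_0)$, hence in $\Psi(\sP^+/F^n)$, and hence in $\Psi(\sP'^+)$.

\smallskip\noindent\textbf{Last step.}
Let $\phi_1$ be the composite $\sD_B\to\sP'\to\sA$. Modulo $F^1$, it is a lift
$Q_B\to Q_C$ of $B\to C$. We take this as the lift in the statement. Let
$\phi_0:\sD_B\to\sA$ be the map that it induces on differential forms.
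Lemma~\ref{free}(ii) gives a homotopy between $\phi_0$ and $\phi_1$. The formula
for it shows that it sends $\sD_B^+$ to $\sA^+\ot\QQ[\lambda,d\lambda]$. The
evaluations at $\lambda=0,1$ are filtered quasi-isomorphisms from this
$\sD_B$-module to $\sA^+$, with the module structures given by $\phi_0$ and $\phi_1$
respectively. So $\Psi(\phi_0)$ and $\Psi(\phi_1)$ have the same kernel in
$\Psi(\sD_B^+)$. We have seen that $y$ lies in the second kernel. Since
$\sD(Q_C)^+\to\sA^+$ is an $n$-equivalence, the claim follows.
\end{bew}

\section{Hochschild homology, $K$-theory and obstructions}\label{hoch}

The results of this section are known. We state them in the form that we need.

\subsection{The semiregularity map}

For a scheme $Y$ over a $\QQ$-algebra $R$, let $\dR_{Y/R}$ be the derived de Rham
complex with its Hodge filtration. Its graded pieces are $\wedge^p\LL(Y/R)[-p]$. For
noetherian $Y$ of finite dimension, flat over $R$, there are natural decompositions
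\begin{equation}\label{dec}
\HH_j(Y/R)=\bigoplus_{p\geq0}H^{p-j}(Y,\wedge^p\LL(Y/R)),\qquad
\HC_j(Y/R)=\bigoplus_{p\geq0}H^{2p-j}(Y,\dR_{Y/R}/F^{p+1}).
\end{equation}
The first is the decomposition theorem of \cite{BF2,Sch}. For the present generality
and for cyclic homology, see \cite{Lo,TV,We}. The map $\HH\to\HC$ is induced by the
inclusions $F^p/F^{p+1}\to\dR/F^{p+1}$. Only terms with $p\leq\dim Y+j$ can be
nonzero.

Hochschild homology of $X$ is also Hochschild homology of the category $\Perf(X)$.
An endomorphism of an object is a Hochschild chain of length zero. So, for each
perfect complex $\sF$, we have $k$-linear maps
\[
\Ext^2_X(\sF,\sF)\nach\HH_{-2}(X/\QQ)\nach\HH_{-2}(X/k)\nach\HC_{-2}(X/k).
\]
We denote the maps from the first term to the other three by $\sigma^\QQ$, $\sigma$
and $\bar\sigma$. They are additive for direct sums, and they take the same value on
$\beta\alpha$ and $\alpha\beta$ for $\alpha:\sF\to\sG$ and $\beta:\sG\to\sF[2]$.
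Under (\ref{dec}), the components of $\sigma(\xi)$ are, up to nonzero rational
factors, the classes $\operatorname{tr}(\operatorname{At}(\sF)^p\xi)$ of \cite{BF1};
see \cite{BF2,Pr}.

\subsection{Nilpotent thickenings}

We use Goodwillie's theorems \cite{Go1,Go2}. For the integral form, see \cite{DGM}.
They extend from rings to schemes by Zariski descent \cite{TT}. Write $\HN$ and $\HP$
for negative and periodic cyclic homology.

\begin{satz}[Goodwillie]\label{good}
Let $Z\to Y$ be a morphism of quasi-compact separated (derived) schemes over $\QQ$
that is a nilpotent closed immersion on the underlying ordinary schemes. Then
$\HP(Y/\QQ)\simeq\HP(Z/\QQ)$. The Chern character and Connes' operator give natural
equivalences of relative theories
\[
K(Y,Z)\xrightarrow{\ \sim\ }\HN(Y,Z)\xleftarrow{\ \sim\ }\HC(Y,Z)[1],
\]
where cyclic homology is taken over $\QQ$.
\end{satz}

A tilde will denote the theory relative to $X$. For example, $\rK(X_A)$ is the
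fibre of $K(X_A)\to K(X)$.

Let $M$ be a complex of $\QQ$-vector spaces in degrees $\leq0$, and let
$X[M]:=X\ot_\QQ(\QQ\oplus M)$ be the trivial square zero extension. Give $M$ weight
one. By theorem~\ref{good}, $\rK(X[M])$ is a direct sum of parts of weight $w\geq1$.
Multiplication by $2$ on $M$ acts on the part of weight $w$ by $2^w$.

The part of weight one of the mixed complex $\HH(X[M]/\QQ)$ is
$\HH(X/\QQ)\ot(M\oplus dM)$, and Connes' operator maps $M$ isomorphically to $dM$.
Its cyclic homology is therefore $\HH(X/\QQ)\ot M$. Its negative cyclic homology
projects isomorphically to $\HH(X/\QQ)\ot dM$. Hence there is an equivalence, natural
in $M$,
\begin{equation}\label{wone}
\HH(X/\QQ)\ot_\QQ M[1]\xrightarrow{\ \sim\ }\rK(X[M])_{\text{weight }1}.
\end{equation}
Up to sign, its inverse is the $dM$-component of the Dennis trace $K\to\HH$. See
\cite{Pr}, \S1.4. This is the rational case of the theorem of Dundas and McCarthy
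\cite{DM}.

\subsection{Obstruction classes}\label{obst}

Let $D:=k\oplus k\eta$, with $\eta$ of degree $-1$ and with zero differential. Let
$\bF$ be a perfect complex on $X_D$, and put $\sF:=\bF\ot^L_Dk$. The sequence
$0\to k\eta\to D\to k\to0$ gives a morphism $\xi_\bF:\sF\to\sF[2]$. This is a natural
transformation between exact functors $\Perf(X_D)\to\Perf(X)$. Every pair $(\sF,\xi)$
with $\xi\in\Ext^2_X(\sF,\sF)$ arises from an object $\bF$, unique up to isomorphism.
It is obtained by adding $\xi\eta$ to the differential of $\sF\ot D$.

A \textbf{small extension} is a surjection $A'\to A=A'/(\eps)$ of Artin algebras,
together with a generator $\eps\neq0$ of its kernel, such that $\m_{A'}\eps=0$. It is
\textbf{curvilinear} if $A'=k[t]/(t^{n+1})$ and $\eps=t^n$. Put
\[
\hat A:=A'\oplus k\eta,\qquad\partial\eta=\eps,\qquad\m_{A'}\eta=0 .
\]
Then $\hat A\to A$ is a quasi-isomorphism, and $\hat A/\m_{A'}=D$.

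Let $\sF_A$ be a deformation of $\sF$ over $A$, that is, a perfect complex on $X_A$
with an isomorphism $\sF_A\ot^L_Ak\cong\sF$. Base change along $A\simeq\hat A\to D$
gives an object $\bF$. The class
\[
o(\sF_A):=\xi_\bF\in\Ext^2_X(\sF,\sF)
\]
is the usual \textbf{obstruction} to lifting $\sF_A$ to $A'$; see \cite{Pr}, \S1.2.
For the first order deformation given by $\gamma\in\Ext^1_X(\sF,\sF)$, the obstruction
to a lift to $k[t]/(t^3)$ is $\pm\gamma^2$.

\begin{defi}
$\Ob(\sF)$ is the set of all classes $o(\sF_A)$, for all small extensions and all
deformations of $\sF$.
\end{defi}

This set is a $k$-vector space; compare \cite{FM}. Scalar multiples come from
rescaling $\eps$. For sums, glue two deformations over $A_1\times_kA_2$ and use the
small extension $(A_1'\times_kA_2')/(\eps_1-\eps_2)$. Adding a trivial deformation
of $\sG$ shows that $\Ob(\sF)\oplus0\subseteq\Ob(\sF\oplus\sG)$.

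\begin{lemma}\label{dennis}
The coefficient of $d\eta$ in the Dennis trace of $\bF$ is $\pm\sigma^\QQ(\xi_\bF)$.
Equivalently, under (\ref{wone}), the weight one component of $[\bF]\in K_0(X_D)$
is $\pm\sigma^\QQ(\xi_\bF)\ot\eta$.
\end{lemma}
\begin{bew}
Compare \cite{Pr}, \S1.4. Represent $\xi=\xi_\bF$ by a cocycle in a DG-model of
$\Perf(X)$. The object $\bF$ is $\sF\ot D$, twisted by the Maurer--Cartan element
$\xi\eta$. So the part of weight $w$ of its Dennis trace is the Hochschild chain
$\pm1_\sF\ot(\xi\eta)^{\ot w}$. For $w=1$, this is Connes' operator $\mathsf B$
applied to the chain $\xi\eta$. By the K\"unneth formula, its class is
$\pm\mathsf B(\sigma^\QQ(\xi))\,\eta\pm\sigma^\QQ(\xi)\,d\eta$.
\end{bew}

Part (i) of the next proposition is Pridham's theorem. Part (ii) is the version over
$\QQ$ of the theorem of Buchweitz and Flenner. We include the proofs, since they are
short.

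\begin{prop}\label{nec}
Let $o=o(\sF_A)$ be an obstruction class.
\begin{enumerate}
\item We have $\bar\sigma(o)=0$.
\item If the small extension is curvilinear, then $\sigma^\QQ(o)=0$.
\end{enumerate}
\end{prop}
\begin{bew}
(i) For $E=\hat A$ and $E=D$, we have $\HC(X_E/E)=\HC(X/k)\ot_kE$. So there is a map,
natural in $E$,
\[
\rK(X_E)\simeq\rHC(X_E/\QQ)[1]\nach\HC(X/k)\ot_k\m_E[1].
\]
For $E=D$, it vanishes in weights $\geq2$. By lemma~\ref{dennis}, it sends
$[\bF]-[\sF\ot D]$ to $\pm\bar\sigma(o)\ot\eta$. This $K$-class comes from $\hat A$.
But $\m_{\hat A}$ has cohomology only in degree $0$, so the map
$\m_{\hat A}\to k\eta$ of complexes of vector spaces is null-homotopic. Hence
$\bar\sigma(o)=0$.

(ii) Here $\hat A\to D$ is defined over $\QQ$. It is graded, if $t$ has degree $1$
and $\eta$ has degree $n$. By lemma~\ref{dennis} and the K\"unneth formula, it is
enough to show that $\HH_2(\QQ[t]/(t^n))\to\QQ\,d\eta$ is zero. Its source is
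$(t^{n+1})/(t^{2n})$, which vanishes in degree $n$.
\end{bew}

\section{A vanishing theorem and a trace theorem}\label{two}

\subsection{Killing classes by injective base change}

Let $B=k[t_1,\dots,t_r]/(t_1^N,\dots,t_r^N)$. Let $\sX$ be flat, separated and of
finite type over $B$, with closed fibre $X$. For a homomorphism $B\to C$ of Artin
algebras, put $\sX_C:=\sX\ot_BC$. Denote by $\rHC(\sX_C/C)$ the fibre of
$\HC(\sX_C/C)\to\HC(X/k)$. Theorem~\ref{good} gives natural maps
\begin{equation}\label{rel}
\rK_{j+1}(\sX_C)\cong\rHC_j(\sX_C/\QQ)\nach\rHC_j(\sX_C/C).
\end{equation}

\begin{satz}\label{kill}
Let $y\in\rK_{j+1}(\sX)$ have image zero in $\rHC_j(\sX/B)$. Then there is an
injective homomorphism $B\to C$ of Artin algebras such that $y$ vanishes in
$\rK_{j+1}(\sX_C)$.
\end{satz}
\begin{bew}
The flat scheme $\sX$ has a flat model over a finitely generated subfield $k_0$ of $k$.
Cyclic homology commutes with filtered colimits. So, after enlarging $k_0$, the class
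$y$ is defined over $k_0$ and satisfies the hypothesis there. If $C_0$ solves the
problem over $k_0$, then $C_0\ot_{k_0}k$ solves it over $k$. Hence we may assume that
$k$ is finitely generated.

Fix $n\geq2$ with $n>\dim X+j+1$. The complex $\MM:=R\Gamma(\sX,\dR_{\sX/\QQ})$ is a
filtered module over the algebra $\sD_B$ of subsection~\ref{fact}. For a filtered
$\sD_B$-module $U$, put
\[
\Psi(U):=\bigoplus_{0\leq p<n}H^{2p-j}\bigl((\MM\ot^L_{\sD_B}U)/F^{p+1}\bigr),
\]
with the tensor product filtration. This functor turns $n$-equivalences into
isomorphisms.

The de Rham algebra of a resolvent is compatible with tensor products and with change
of the base ring. Since $\sX$ is flat over $B$, we get filtered quasi-isomorphisms,
modulo each $F^p$,
\begin{align*}
\MM\ot^L_{\sD_B}\sD(Q_C)&\simeq R\Gamma(\dR_{\sX_C/\QQ}),&
\MM\ot^L_{\sD_B}\Omega_k&\simeq R\Gamma(\dR_{X/\QQ}),\\
\MM\ot^L_{\sD_B}B&\simeq R\Gamma(\dR_{\sX/B}),&
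\MM\ot^L_{\sD_B}k&\simeq R\Gamma(\dR_{X/k}).
\end{align*}
In the second line, $B$ and $k$ have $F^1=0$. These formulas hold on affine open
subsets, and they pass to $\sX$ by a finite \v Cech construction. Together with
(\ref{dec}), they give
\[
\Psi(\sD_B^+)=\rHC_j(\sX/\QQ),\qquad\Psi(\m_B)=\rHC_j(\sX/B),\qquad
\Psi(\sD(Q_C)^+)=\rHC_j(\sX_C/\QQ),
\]
compatibly with the natural maps. Now apply proposition~\ref{factor}.
\end{bew}

\begin{kor}\label{real}
Let $z\in\HH_{-2}(X/\QQ)$ have image zero in $\HC_{-2}(X/k)$. Then
$z=\sigma^\QQ(o)$ for some perfect complex $\sF$ and some $o\in\Ob(\sF)$.
\end{kor}
\begin{bew}
Take $B=k[\eps]/(\eps^2)$ and $\sX=X_B$. By (\ref{wone}), we have a class
$y=z\ot\eps\in\rK_{-1}(X_B)$. Its image in $\rHC_{-2}(X_B/B)=\HC_{-2}(X/k)\,\eps$ is
zero. By theorem~\ref{kill}, $y$ dies over an Artin algebra $C\supseteq B$. Put
$A':=C/\eps\m_C$ and $A:=A'/(\eps)$. By Nakayama's lemma $\eps\neq0$ in $A'$. So
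$A'\to A$ is a small extension, and $y$ vanishes in $K_{-1}(X_{A'})$.

Apply the construction of subsection~\ref{obst} both to $B\to k$ and to $A'\to A$. We
get a commutative diagram of DG-algebras
\[
\begin{CD}
B@>>>A'@>>>k\\
@VVV@VVV@VVV\\
\hat k@>>>\hat A@>>>D .
\end{CD}
\]
Tensor it with $X$, apply $K$ and take vertical fibres. This yields maps
\[
\rK_{-1}(X_B)\xrightarrow{\ \rho_1\ }K_{-1}(X_{A'},X_A)
\xrightarrow{\ \rho_2\ }\rK_0(X_D).
\]
The outer rectangle consists of trivial square zero extensions of $k$. It comes from
the exact sequence of complexes
$0\to\QQ\eps\to\QQ\eps\oplus\QQ\eta\to\QQ\eta\to0$. So the naturality of (\ref{wone})
gives $\rho_2\rho_1(y)=\pm z\ot\eta$.

The class $\rho_1(y)$ vanishes in $K_{-1}(X_{A'})$. Hence it is the boundary of an
element of $K_0(X_A)$. Every element of this group is the class of a perfect complex;
call ours $\sF_A$. Let $\sF$ and $\bF$ be its base changes to $k$ and to $D$. By the
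naturality of boundary maps,
\[
[\bF]-[\sF\ot D]=\rho_2\rho_1(y)=\pm z\ot\eta .
\]
Lemma~\ref{dennis} gives $\sigma^\QQ(o(\sF_A))=\pm z$. The sign is harmless, since
$\Ob(\sF)$ is a vector space.
\end{bew}

\subsection{Classes of trace zero are sums of commutators}

\begin{defi}
Let $T(X)$ be the quotient of $\bigoplus_{\sF}\Ext^2_X(\sF,\sF)$ by the span of all
elements $\beta\alpha-\alpha\beta$, where $\alpha:\sF\to\sG$ and $\beta:\sG\to\sF[2]$
are morphisms in the derived category. The sum runs over the objects of a small model
of $\Perf(X)$. The class of $\xi$ in $T(X)$ is denoted by $[\xi]$.
\end{defi}

The relations imply that $[\xi]$ is invariant under isomorphisms and that
$[\xi\oplus\xi']=[\xi]+[\xi']$. We have not imposed additivity for triangles. It holds
nevertheless.

\begin{lemma}\label{add}
The function $\theta(\bF):=[\xi_\bF]$ defines a homomorphism $K_0(X_D)\to T(X)$.
\end{lemma}
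\begin{bew}
Call an object $\bP$ of $\Perf(X_D)$ \emph{additive} if
$\theta(\bE)=\theta(\bE')+\theta(\bP)$ for every fibre sequence $\bE'\to\bE\to\bP$.
We must show that all objects are additive.

\smallskip\noindent\textbf{First step:} If $\xi_\bP=0$, then $\bP$ is additive.

Let $\sE'\xrightarrow{i}\sE\to\sE''$ be the reduction of such a sequence to $X$. We
work in the stable $\infty$-category of arrows of $\Perf(X)$. There, $\xi$ is a morphism
from the object $(\sE'\to\sE)$ to its second shift, and we have a fibre sequence
\[
(\sE'=\sE')\nach(\sE'\to\sE)\nach(0\to\sE'').
\]
Morphisms from $(\sE'\to\sE)$ to $(0\to\sE'')[2]$ are the same as morphisms
$\sE''\to\sE''[2]$. Under this identification, the image of $\xi$ is $\xi_\bP=0$. So
$\xi$ lifts to a morphism $(\sE'\to\sE)\to(\sE'=\sE')[2]$. If
$\beta:\sE\to\sE'[2]$ is the second component of the lift, then the first is $\beta i$.
Hence $\xi_{\bE'}=\beta i$ and $\xi_\bE=i\beta$, and these have the same class in $T(X)$.

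\smallskip\noindent\textbf{Second step:} Additive objects are closed under extensions
and direct summands.

Let $\bP_1\to\bP\to\bP_2$ be a fibre sequence with $\bP_1$ and $\bP_2$ additive. Given
$\bE'\to\bE\to\bP$, let $\bE_1$ be the fibre of $\bE\to\bP_2$. There is a fibre
sequence $\bE'\to\bE_1\to\bP_1$. So
\[
\theta(\bE)=\theta(\bE_1)+\theta(\bP_2)
=\theta(\bE')+\theta(\bP_1)+\theta(\bP_2)=\theta(\bE')+\theta(\bP).
\]
If $\bP\oplus\bP'$ is additive, the sequence $\bE'\to\bE\oplus\bP'\to\bP\oplus\bP'$
shows that $\bP$ is additive.

\smallskip\noindent\textbf{Last step:} The objects $\sG\ot D$ with $\sG\in\Perf(X)$ have
$\xi=0$, and they are closed under shifts. Since $X_D\to X$ is affine, they are compact
generators of the category of quasi-coherent complexes on $X_D$. So every perfect
complex on $X_D$ is obtained from them by extensions and direct summands.
\end{bew}

\begin{satz}\label{trace}
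The map $\sigma^\QQ$ induces an isomorphism $T(X)\nach\HH_{-2}(X/\QQ)$.
\end{satz}
\begin{bew}
The homomorphism $\theta$ is surjective, because every pair $(\sF,\xi)$ comes from an
object of $\Perf(X_D)$. The automorphism $\eta\mapsto2\eta$ of $D$ multiplies $\xi_\bF$
by $2$. It acts by $2^w$ on the part of weight $w$ of $K_0(X_D)$, where the part of
weight $0$ is $K_0(X)$. Hence $\theta$ vanishes in all weights $w\neq1$. So in
\[
K_0(X_D)_{\text{weight }1}\xrightarrow{\ \theta\ }T(X)
\xrightarrow{\ \sigma^\QQ\ }\HH_{-2}(X/\QQ)
\]
the first map is surjective. The composite is bijective, by (\ref{wone}) and
lemma~\ref{dennis}. Thus both maps are bijective.
\end{bew}

\section{Application to deformations of complexes and cycle classes}\label{appl}

\subsection{The converse of the semiregularity theorem}

Let $\sF$ be a perfect complex on $X$, and let $\xi\in\Ext^2_X(\sF,\sF)$.

\begin{satz}\label{curv}
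The following conditions are equivalent:
\begin{enumerate}
\item $\sigma^\QQ(\xi)=0$ in $\HH_{-2}(X/\QQ)$.
\item For some perfect complex $\sG$, the class $\xi\oplus0$ is a linear combination of
squares of elements of $\Ext^1_X(\sF\oplus\sG,\sF\oplus\sG)$.
\item For some perfect complex $\sG$, the class $\xi\oplus0$ is a linear combination of
curvilinear obstructions of $\sF\oplus\sG$.
\end{enumerate}
\end{satz}
\begin{bew}
Squares are curvilinear obstructions up to sign, so (ii) implies (iii). By
proposition~\ref{nec}, (iii) implies (i).

Assume (i). By theorem~\ref{trace}, $\xi$ is a finite sum of the relations that define
$T(X)$. Let $\sE$ be the direct sum of $\sF$ and the other objects that occur in them.
Then, in the graded algebra $\Ext^*_X(\sE,\sE)$, the class $\xi\oplus0$ is a sum of
commutators $ba-ab$, with $a$ of degree $0$ and $b$ of degree $2$.

Let $\iota\in\Ext^1_X(\sE,\sE[-1])$ be the tautological element, and let $\iota^{-1}$ be
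its inverse, of degree $-1$. In the Ext-algebra of $\sE\oplus\sE[-1]$, the elements
$\iota a+b\iota^{-1}$ and $\iota+ab\iota^{-1}$ have degree one. Their squares are
\[
(\iota a+b\iota^{-1})^2=ba+\iota ab\iota^{-1},\qquad
(\iota+ab\iota^{-1})^2=ab+\iota ab\iota^{-1}.
\]
The difference of these squares is $ba-ab$. This proves (ii).
\end{bew}

\begin{satz}\label{main}
The following conditions are equivalent:
\begin{enumerate}
\item $\bar\sigma(\xi)=0$ in $\HC_{-2}(X/k)$.
\item There are a perfect complex $\sG$, a small extension $A'\to A$ and a deformation of
$\sF\oplus\sG$ over $A$ whose obstruction class is $\xi\oplus0$.
\end{enumerate}
If $X$ is smooth and proper, they are also equivalent to $\sigma(\xi)=0$ in
$\bigoplus_pH^{p+2}(X,\Omega^p_{X/k})$.
\end{satz}
\begin{bew}
By proposition~\ref{nec}, (ii) implies (i). Assume (i). By corollary~\ref{real}, there are
a perfect complex $\sF'$ and a class $o\in\Ob(\sF')$ with
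$\sigma^\QQ(o)=\sigma^\QQ(\xi)$. Apply theorem~\ref{curv} to the class $\xi\oplus(-o)$ on
$\sF\oplus\sF'$. It gives a complex $\sG'$ such that
\[
\xi\oplus(-o)\oplus0\in\Ob(\sF\oplus\sF'\oplus\sG').
\]
This vector space also contains $0\oplus o\oplus0$. So it contains $\xi\oplus0\oplus0$, and
(ii) holds with $\sG=\sF'\oplus\sG'$.

If $X$ is smooth and proper, the Hodge--de Rham spectral sequence degenerates. By
(\ref{dec}), the map $\HH_{-2}(X/k)\to\HC_{-2}(X/k)$ is then injective.
\end{bew}

It follows that $\bar\sigma$ is the universal map that annihilates obstructions.

\begin{kor}
Let $V$ be a $k$-vector space. Suppose that for each perfect complex $\sF$ we are given a
linear map $\lambda_\sF:\Ext^2_X(\sF,\sF)\to V$ that vanishes on $\Ob(\sF)$. Suppose that
these maps are invariant under isomorphisms and satisfy
$\lambda_{\sF\oplus\sG}(\xi\oplus0)=\lambda_\sF(\xi)$. Then there is a linear map
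$\ell:\HC_{-2}(X/k)\to V$ with $\lambda_\sF=\ell\circ\bar\sigma$ for all $\sF$.
\end{kor}
\begin{bew}
If $\sum_i\bar\sigma(\xi_i)=0$ for classes $\xi_i$ on complexes $\sF_i$, then
theorem~\ref{main} applies to $\bigoplus_i\xi_i$. It gives
$\sum_i\lambda_{\sF_i}(\xi_i)=0$. So $\ell$ is well defined on the span of the values of
$\bar\sigma$. Extend it linearly.
\end{bew}

\begin{beisp}
Let $k$ be algebraic over $\QQ$, and let $X$ be smooth and proper. Then (\ref{zwei}) is
injective. So every obstruction class becomes a linear combination of Yoneda squares after
a summand is added.

This is false over $\CC$. Let $X\subseteq\PP^4_\CC$ be the Fermat quintic threefold. Then
\[
\HH_{-2}(X/\CC)=H^2(\Oh_X)\oplus H^3(\Omega^1_{X/\CC})=0,\qquad
\HH_{-2}(X/\QQ)=H^3(\Oh_X)\ot_\CC\Omega^1_{\CC/\QQ}\neq0 .
\]
So every class in every group $\Ext^2_X(\sF,\sF)$ becomes an obstruction after a summand is
added. By corollary~\ref{real} and theorem~\ref{curv}, some obstruction classes never become
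linear combinations of curvilinear ones.
\end{beisp}

\subsection{The semiregularity map of a singular space}

\begin{satz}\label{sing}
Suppose that $X$ is defined over a subfield of $k$ that is algebraic over $\QQ$. Then the set
of values of $\sigma$ on all obstruction classes of all perfect complexes on $X$ is
\[
\bigoplus_{p\geq1}\operatorname{Im}\Bigl(H^{2p+1}(X,\dR_{X/k}/F^p)\nach
H^{p+2}(X,\wedge^p\LL(X/k))\Bigr),
\]
where the arrows are the boundary maps of the Hodge filtration. In particular, $\sigma$
annihilates all obstructions if and only if these boundary maps vanish.
\end{satz}
\begin{bew}
By (\ref{dec}), the displayed space is the kernel of $\HH_{-2}(X/k)\to\HC_{-2}(X/k)$. It
contains all the values, by proposition~\ref{nec}. By hypothesis, the map
$\LL(X/\QQ)\to\LL(X/k)$ has a section. So every element of the kernel lifts to
$\HH_{-2}(X/\QQ)$, and corollary~\ref{real} applies to the lift.
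\end{bew}

\begin{kor}
Let $X\subseteq\PP^4_\CC$ be the normal threefold defined by
$f=x_0^5+x_1^5+x_2^5+x_3^5$. There is a perfect complex on $X$ with an obstruction class $o$
such that $\sigma(o)$ has a nonzero component in $H^3(X,\LL(X/\CC))$.
\end{kor}
\begin{bew}
The space $H^3(X,\Oh_X)\cong H^4(\PP^4,\Oh(-X))$ is spanned by the \v Cech class $\gamma$ of
$f/(x_0x_1x_2x_3x_4)$. The vector field $\vartheta=x_4\,\partial/\partial x_4$ is tangent to
$X$, and $\vartheta(\gamma)=-\gamma$. The contraction $\vartheta:\LL(X/\CC)\to\Oh_X$ therefore
sends $d\gamma\in H^3(X,\LL(X/\CC))$ to $-\gamma\neq0$. So the boundary map for $p=1$ is not
zero.
\end{bew}

\subsection{Deformations of cycle classes}

Let $\sX\to S$ be a smooth proper morphism to a smooth $k$-variety. Let $s\in S(k)$, and let
$X$ be the fibre over $s$. Write $\hat\Oh=\hat\Oh_{S,s}=k[[t_1,\dots,t_r]]$, with maximal ideal
$\m$. For $\kappa\in K_0(X)$, the class $\ch_p(\kappa)$ extends uniquely to a section of
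$H^{2p}_{\dR}(\sX/S)\ot\hat\Oh$ that is horizontal for the Gauss--Manin connection. We say that
$\kappa$ \textbf{stays of Hodge type} if this section lies in $F^p$, for every $p$.

\begin{satz}\label{var}
The following conditions are equivalent:
\begin{enumerate}
\item The class $\kappa$ stays of Hodge type.
\item For every $N$, there are an Artin algebra $C$, a local $k$-homomorphism $\hat\Oh\to C$
with kernel contained in $\m^N$, and a perfect complex on $\sX_C$ whose restriction to $X$ has
class $\kappa$.
\end{enumerate}
\end{satz}
\begin{bew}
Let $\hat\Oh\to C$ be given. The class $\kappa$ lifts to $K_0(\sX_C)$ if and only if its
boundary $y_C\in\rK_{-1}(\sX_C)$ vanishes. We first recall what the image of $y_C$ under
(\ref{rel}) is; compare \cite{Mo,Pr}.

By Deligne's theorem \cite{De}, the relative Hodge--de Rham spectral sequence degenerates, and
its terms are free and compatible with base change. So $\rHC_{-2}(\sX_C/C)$ is a submodule of
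\begin{equation}\label{hodge}
\HC_{-2}(\sX_C/C)=\bigoplus_pH^{2p}_{\dR}(\sX_C/C)/F^p .
\end{equation}
By theorem~\ref{good}, $\ch(\kappa)$ has a unique lift $h_C\in\HP_0(\sX_C/\QQ)$. Compare the
fibre sequences $\HN\to\HP\to\HC[2]$ for $\sX_C$ and for $X$. This shows that $y_C$ and $h_C$
have the same image in $\HC_{-2}(\sX_C/\QQ)$, up to sign. The image of $h_C$ in
$\bigoplus_pH^{2p}_{\dR}(\sX_C/C)$ is the horizontal extension of $\ch(\kappa)$. Indeed, $h_C$
is natural in $C$. For $C=\hat\Oh/\m^i$, its image comes from the de Rham cohomology of $\sX_C$
over $k$, so the Gauss--Manin connection kills it. Thus the image of $y_C$ in (\ref{hodge}) is,
up to sign, the horizontal extension of $\ch(\kappa)$ modulo the Hodge filtration.

Assume (i), and put $B=\hat\Oh/(t_1^N,\dots,t_r^N)$. Then $y_B$ satisfies the hypothesis of
theorem~\ref{kill}. So $y_C=0$ for some $C\supseteq B$. Hence $\kappa$ lifts to an element of
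$K_0(\sX_C)$, and this element is the class of a perfect complex.

Assume (ii). The horizontal extension of $\ch_p(\kappa)$ defines an element of the free
$\hat\Oh$-module $(H^{2p}_{\dR}(\sX/S)/F^p)\ot\hat\Oh$. Its coordinates vanish in $C$, so they lie
in $\m^N$. This holds for every $N$, so they are zero.
\end{bew}

The passage from $\hat\Oh/\m^N$ to a larger ring is necessary. This agrees with the doubt
expressed in the introduction of \cite{BEK} about lifting $\kappa$ itself.

\begin{beisp}
Let $k=\CC$. Take a K3 surface $Y$ and an elliptic curve $E$, both defined over
$\overline\QQ$. Choose them together with a projective deformation of $Y$ over a smooth curve
and a line bundle $L$ on $Y$ with nonzero first order obstruction $o(L)\in H^2(Y,\Oh_Y)$. This is
possible when $Y$ has Picard number at least two. Deform $X=Y\times E$ by keeping $E$ fixed. Let
$P\in\operatorname{Pic}^0(E)(\CC)$ be a point that is not defined over $\overline\QQ$, and put
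$\kappa=[L\boxtimes P]-[L\boxtimes\Oh_E]$. Then $\ch(\kappa)=0$, so $\kappa$ stays of Hodge type.

The obstructions to lifting complexes to the first order neighbourhood of $X$ form a natural
transformation $\operatorname{id}\to[2]$ of exact functors. Their traces $\sigma^\QQ$ therefore
define a homomorphism on $K_0(X)$, which vanishes on all classes that lift. Its value on $\kappa$
has the component
\[
\pm\,o(L)\ot c_1(P)\in H^2(Y,\Oh_Y)\ot H^1(E,\Oh_E)\ot\Omega^1_{\CC/\QQ}.
\]
Here $c_1(P)$ is the Chern class with values in absolute differentials. It is the differential of
the point $P:\Spec\CC\to\operatorname{Pic}^0(E_{\overline\QQ})$, so it is not zero. Hence $\kappa$
does not lift to $\CC[t]/(t^2)$. By theorem~\ref{kill}, it does lift to an Artin algebra that
contains $\CC[t]/(t^2)$.
\end{beisp}

\end{document}
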